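\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\heit}{\operatorname{ht}}

\title{Bounded Hecke rays and singular limit measures\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that periodic measures of the diagonal group along a Hecke ray can fail to equidistribute without losing any mass. In characteristic $2$, every Hecke tree of periodic points has a set of rays of Hausdorff dimension $1/2$ along which all the orbits stay in one compact set. In any positive characteristic, every such tree has sets of rays of positive dimension along which all limit measures are singular probability measures. Over every finite field, we also construct a Laurent series whose multiples by an infinitely generated semigroup of polynomials have eventually bounded partial quotients, with a uniform bound.
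\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. Put $R=\FF_q[Y]$, $K=\FF_q(Y)$ and $K_\infty=\FF_q((Y^{-1}))$, with $|f|=q^{\deg f}$. Let $X$ be the space of homothety classes of $R$-lattices in $K_\infty\times K_\infty$. Denote by $m_X$ its $\PGL_2(K_\infty)$-invariant probability measure and by $A$ the diagonal subgroup of $\PGL_2(K_\infty)$. If $Ax$ is compact, we call $x$ \emph{periodic} and write $\mu_x$ for the $A$-invariant probability measure on $Ax$.

Fix a periodic point $x_0$ and a prime $\nu$ of $R$. The sublattices of $\nu$-power index of a representative of $x_0$ give the vertices of the \emph{Hecke tree} of $x_0$. They are all periodic, and attached to the same quadratic extension of $K$. Let $\Omega$ be the set of ends of this tree, and $(x_n^\xi)_{n\in\NN}$ the ray from $x_0$ to $\xi\in\Omega$. Two ends are at distance $|\nu|^{-n}$ if their rays share exactly $n$ edges. Let $\Theta_\xi$ be the set of weak-star accumulation points of $(\mu_{x_n^\xi})_{n\in\NN}$.

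Over the real numbers, Aka and Shapira \cite{AS} proved equidistribution along every ray, with at most two exceptions. Kemarsky, Paulin and Shapira \cite{KPS} showed that over $K_\infty$ mass escapes along every rational ray, and that a limit measure may charge a periodic orbit. They asked for a criterion for convergence, or convergence in average, to $m_X$. The amount of mass lost along rational rays has since been studied further, see \cite{RS} and its references.

Our first two results show that absence of escape is not such a criterion, even in its strongest form.

\begin{theo}\label{th:bounded}
Assume that $p=2$. For all $x_0$ and $\nu$, there is a compact set $\Omega'\subset\Omega$ of Hausdorff dimension $1/2$ such that
$$
\bigcup_{\xi\in\Omega'}\ \bigcup_{n\in\NN} A\,x_n^\xi
$$
is relatively compact in $X$.

Assume that $p$ is odd. For every $\nu$, there are infinitely many quadratic extensions of $K$ such that the same holds, with dimension $1/(2\deg\nu)$, for every $x_0$ attached to one of them.
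\end{theo}

\begin{theo}\label{th:singular}
Let $p$, $x_0$ and $\nu$ be arbitrary, and let $j\geq1$. There is a probability measure $\lambda_j$ on $\Omega$, Ahlfors regular of dimension $p^{-j}$ on its support, such that for $\lambda_j$-almost every $\xi$:
\begin{enumerate}
\item[$\bullet$] $\Theta_\xi$ is a finite set of probability measures, all singular with respect to $m_X$;
\item[$\bullet$] the averages $\frac1N\sum_{n<N}\mu_{x_n^\xi}$ converge to a singular probability measure.
\end{enumerate}
\end{theo}

The limits are identified in Theorem \ref{th:equid}. Both results rest on one observation. By the Frobenius map, every separable quadratic extension of $K$ is defined over each subfield $F=\FF_q(Y^{p^j})$. Hence every periodic point lies on a finite volume orbit of a copy of $\SL_2(F_\infty)$. When $p=2$, the field $K$ splits every quaternion algebra over $\FF_q(Y^2)$, and this allows us to make that orbit compact.

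\medskip
Subgroups defined over subfields occur in the measure classification of Einsiedler, Lindenstrauss and Mohammadi \cite{ELM}. The idea of obtaining badly approximable numbers from anisotropic forms over a subfield is known for complex numbers, see Hines \cite{Hi}. The series of Baum and Sweet \cite{BS} are an earlier example of a related kind in characteristic $2$. Huang and Shi \cite{HS} built bounded non-closed diagonal orbits over function fields by a different method, based on \cite{ANL}. What we add is that a subfield structure passes through \emph{every} periodic orbit, and that it governs a large part of its Hecke tree.

\medskip
We now turn to continued fractions. For a quadratic irrational $f$, the partial quotients of the series $\nu^nf$ are not uniformly bounded \cite{dMT}. Theorem \ref{th:bounded} gives the opposite behaviour in other directions of the tree.

\begin{coro}\label{co:cf}
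Assume that $p=2$, and let $f\in K_\infty$ be quadratic over $K$. There are $C>0$ and $b_n\in R$, with $b_{n+1}\equiv b_n \bmod\nu^n$, such that for all $n$ the partial quotients in the period of $(f+b_n)/\nu^n$ have degree at most $C$.
\end{coro}

By switching between two compact orbits through one periodic orbit, we can also follow the rational direction, at infinitely many primes at once.

\begin{theo}\label{th:multiples}
For every $q$, there are a set $S$ of primes of $\FF_q[Y^2]$ of density $1/2$, an irrational $f\in K_\infty$ and $C>0$ with the following property. For every nonzero $N\in\FF_q[Y^2]$ whose prime factors are in $S$, all but finitely many partial quotients of $Nf$ have degree at most $C$.
\end{theo}

If $p=2$, then $S$ consists of the squares of half of the primes of $R$. If $p$ is odd, the set $S$ that we construct contains infinitely many primes of $R$. For comparison, Einsiedler, Fishman and Shapira \cite{EFS} proved that no real irrational has this property for all its integer multiples. For a single prime and $p$ odd, a stronger statement, with no exceptional partial quotients, is due to Adiceam, Nesharim and Lunnon \cite{ANL} and to Lai and Sprang \cite{LS}.

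The two main open problems of the subject are Littlewood's conjecture over $\FF_q((Y^{-1}))$ and the conjecture of de Mathan and Teuli\'e \cite{dMT} in characteristic $2$. We settle neither. The rays of Theorem \ref{th:bounded} are never rational, and in Theorem \ref{th:multiples} the exceptional partial quotients depend on $N$ and are not controlled.

\section{Periodic orbits and trees}

We refer to \cite{KPS,Se} for the content of this section.

\subsection{Periodic orbits and Hecke trees}

Let $L$ be a separable quadratic extension of $K$ with two $K$-embeddings $\iota_1,\iota_2$ in $K_\infty$. We use $(\iota_1,\iota_2)$ to identify $L\otimes_KK_\infty$ with $K_\infty\times K_\infty$. Every $R$-lattice $M\subset L$ then defines a periodic point $[M]\in X$.

Conversely, a lattice representing a periodic point is preserved by a diagonal matrix $t$ whose entries have different absolute values. These entries are integral units of absolute value different from $1$, so they are not in $K$. Thus $L=K[t]$ is a field as above, and the point is $a[M]$ for some $a\in A$ and $M\subset L$. Translation by $a$ changes neither the orbits nor the measures along Hecke rays, so we assume that $x_0=[M]$.

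Let $K_\nu$ and $O_\nu$ be the completions of $K$ and $R$ at $\nu$, and let $L_\nu=L\otimes_KK_\nu$. For an $O_\nu$-lattice $\Lambda\subset L_\nu$, put
$$
M(\Lambda)=M[1/\nu]\cap\Lambda .
$$
The map $[\Lambda]\mapsto[M(\Lambda)]$ identifies the Bruhat--Tits tree of $L_\nu$ with the Hecke tree of $x_0$. It identifies $\Omega$ with the set of $K_\nu$-lines in $L_\nu$.

\subsection{Heights and continued fractions}\label{ss:height}

Let $O_\infty=\FF_q[[Y^{-1}]]$, and let $\TT$ be the tree of homothety classes of $O_\infty$-lattices in $K_\infty\times K_\infty$. Its ends are the lines of this plane. Given an $R$-lattice $M'$ and a vertex $v$ of $\TT$, there is a unique $k\in\NN$ such that $v=[O_\infty m_1+Y^kO_\infty m_2]$ for some basis $(m_1,m_2)$ of $M'$. We write $k=\heit(M',v)$.

We have $\heit(gM',gv)=\heit(M',v)$ for $g\in\GL_2(K_\infty)$. For fixed $v$, the function $\heit(\cdot,v)$ is bounded on compact subsets of $X$.

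Let $(m_1,m_2)$ be any basis of $M'$, and consider $\heit(M',\cdot)$ along a geodesic ray of $\TT$. It tends to infinity if the end of the ray is spanned by a vector of $M'$. Otherwise this end is $K_\infty(fm_1+m_2)$ with $f$ irrational. In that case the height vanishes infinitely often, and its successive maxima between zeros are, up to finitely many terms, the degrees of the partial quotients of $f$ (see \cite{Pa}).

\section{Descent of periodic orbits to subfields}

Let $u\in R$ be nonconstant. Put $R'=\FF_q[u]$, $F=\FF_q(u)$ and $F_\infty=\FF_q((u^{-1}))$, so that $K\otimes_FF_\infty=K_\infty$. A \emph{descent} of $L$ to $F$ is a pair $(L',D)$, where
\begin{enumerate}
\item[$\bullet$] $L'$ is a subfield of $L$ containing $F$, with $K\otimes_FL'=L$ and $\iota_i(L')\subset F_\infty$ for $i=1,2$;
\item[$\bullet$] $D$ is a quaternion $F$-subalgebra of $\End_K(L)$ containing $L'$, with $K\otimes_FD=\End_K(L)$.
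\end{enumerate}
The descent is \emph{anisotropic} if $D$ is a division algebra. Let $\nu'$ be the prime of $R'$ below $\nu$. The descent is \emph{adapted to $\nu$} if $\nu$ is the only prime of $R$ above $\nu'$ and $D$ is split at $\nu'$.

\begin{prop}\label{pr:exist}
There is a descent adapted to $\nu$ in each of the following cases.
\begin{enumerate}
\item[(1)] The field $L$ is arbitrary and $u=Y^{p^j}$.
\item[(2)] We have $p=2$, the field $L$ is arbitrary and $u=Y^2$.
\item[(3)] The prime $p$ is odd, $u=\nu^2$ and $L=K(\sqrt P)$, where $P\in R'$ is monic, irreducible and of even degree.
\end{enumerate}
In cases (2) and (3) it can be chosen anisotropic.
\end{prop}

\begin{proof}
In cases (1) and (2), write $u=Y^Q$ and let $L'=\{z^Q:z\in L\}$. Since $L/K$ is separable, $K\otimes_FL'=L$. The field $F_\infty$ is the set of $Q$-th powers in $K_\infty$, so it contains $\iota_i(L')$. The extension $K/F$ is purely inseparable, so each place of $F$ has a single place above it, of local degree $Q$. In case (1), take $D=\End_F(L')$.

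In case (3), let $L'=F(\sqrt P)\subset F_\infty$. The place at infinity of $F$ splits in $L'$ and is totally ramified in $K$, so $L=K\otimes_FL'$ is a field. Moreover $\nu'=\nu^2$ has only one prime factor in $R$.

We now construct $D$ in cases (2) and (3). By Chebotarev's theorem, there are two places of $F$ other than $\nu'$ which are inert in $L'$ and, in case (3), also inert in the quadratic extension $\FF_q(\nu)$ of $F$. Let $D$ be the quaternion division algebra ramified exactly at these two places.

A finite extension splits $D$ if its local degrees above them are all even. Hence $L'$ and $K$ both split $D$. So $L'$ embeds in $D$, and $K\otimes_FD\simeq\End_K(V)$ with $\dim_KV=2$. The space $V$ is a module over $K\otimes_FL'=L$, hence is isomorphic to $L$. This gives the required embedding of $D$ in $\End_K(L)$.
\end{proof}

Fix a descent $(L',D)$. The algebra $D_\infty=D\otimes_FF_\infty$ is an $F_\infty$-form of $\Mat_2(K_\infty)$. It contains $L'\otimes_FF_\infty$, which is the algebra of diagonal matrices over $F_\infty$. Decomposing $D_\infty$ under the two diagonal idempotents, we find a diagonal matrix $a_0$ with
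\begin{equation}\label{eq:Dinf}
D_\infty=a_0\Mat_2(F_\infty)\,a_0^{-1}.
\end{equation}
In particular, the diagonal matrices of $D_\infty^\times$ have cocompact image in $A$.

Let $\cO=\{\gamma\in D:\gamma M\subset M\}$, which is an $R'$-order of $D$. A superscript $1$ will denote the elements of reduced norm $1$. By Dirichlet's unit theorem for $L'$, and after taking a power, there is
\begin{equation}\label{eq:unit}
\varepsilon\in L'\cap\cO^1\qquad\text{with}\qquad|\iota_1(\varepsilon)|\neq1 .
\end{equation}

Let $\Ad$ and $\Ad_f$ be the rings of adeles and of finite adeles of $F$. The group $D_f^\times=(D\otimes_F\Ad_f)^\times$ acts on the $R$-lattices of $L$ through their completions.

\begin{prop}\label{pr:compact}
If the descent is anisotropic, then for every $R$-lattice $M'\subset L$ the set
$$
\mathcal K(D,M')=\{[\,g\,(hM')]:g\in D_\infty^\times,\ h\in D_f^\times\}
$$
is compact in $X$, and so is $A\,\mathcal K(D,M')$.
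\end{prop}

\begin{proof}
The map $(g,h)\mapsto[g(h^{-1}M')]$ from $(D\otimes_F\Ad)^\times$ to $X$ is continuous and right invariant under $D^\times$. It is also invariant under $\Ad^\times$, because $R'$ is principal. The quotient $(D\otimes_F\Ad)^\times/D^\times\Ad^\times$ is compact for a division algebra \cite[Ch.~IV, \S3]{We}. This proves the first claim. The second follows, since $\mathcal K(D,M')$ is invariant under a cocompact subgroup of $A$.
\end{proof}

\section{Hecke rays without escape of mass}

\subsection{Bounded Hecke rays}\label{ss:bounded}

Let $(L',D)$ be a descent adapted to $\nu$. Denote by $F_\nu$ and $O'_\nu$ the completions of $F$ and $R'$ at $\nu'$. Up to a constant factor, $\nu'=\nu^e$ for some $e\geq1$. Choose a $K_\nu$-basis $(e_1,e_2)$ of $L_\nu$ in which $D\otimes_FF_\nu=\Mat_2(F_\nu)$. Put
$$
H_\nu=\SL_2(F_\nu),\qquad W=\SL_2(O'_\nu),\qquad s=\diag(\nu',\nu'^{-1}),
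$$
$$
\Lambda_n=O_\nu e_1+\nu^nO_\nu e_2 .
$$
For $w\in W$, the points $y_n(w)=[M(w^{-1}\Lambda_n)]$ form a ray in the Hecke tree, with end $\xi(w)=w^{-1}K_\nu e_1$. Since $s^{-k}\Lambda_r=\nu'^{-k}\Lambda_{2ek+r}$, we have
\begin{equation}\label{eq:ray}
y_{2ek+r}(w)=\big[M\big((s^kw)^{-1}\Lambda_r\big)\big]\qquad(k\in\NN,\ 0\leq r<2e).
\end{equation}

Let $\lambda_D$ be the image of the Haar probability measure of $W$ under $\xi$. Its support is $\Omega_D=\PP^1(F_\nu)\subset\PP^1(K_\nu)=\Omega$. Let $q'$ be the order of the residue field of $F_\nu$. For $k\geq1$, the vertex $y_{ek}(w)$ takes $(q'+1)q'^{\,k-1}$ values, with equal probabilities. So $\lambda_D$ is Ahlfors regular on $\Omega_D$, of dimension
\begin{equation}\label{eq:dim}
\frac{\log q'}{e\log|\nu|}=\frac1{[K_\nu:F_\nu]}=\frac1{[K:F]} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Take the anisotropic descent given by case (2) or (3) of Proposition \ref{pr:exist}. Case (3) provides infinitely many fields $L$, as their ramified primes show. Let $\Omega'=\Omega_D$, whose dimension is given by \eqref{eq:dim}.

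By \eqref{eq:ray}, every $y_n(w)$ lies in one of the sets $\mathcal K(D,M(\Lambda_r))$ with $0\leq r<2e$. The ray from $x_0$ to $\xi(w)$ is contained in the union of the ray $(y_n(w))_{n\in\NN}$ and of the finite segment from $x_0$ to $[M(\Lambda_0)]$. We conclude by Proposition \ref{pr:compact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cf}]
Let $L=K(f)$, which is separable over $K$ because $K_\infty$ is, and let $M=R+Rf$. For $z\in L^\times$, the pair $(L',zDz^{-1})$ is again an anisotropic descent adapted to $\nu$, and its set of ends is $z\Omega_D$. The group $L^\times$ is dense in $L_\nu^\times$, which acts transitively on $\Omega$ minus at most two points. We may therefore assume that $\Omega_D$ contains an end $K_\nu(f+\beta)$ with $\beta\in O_\nu$.

Choose $b_n\in R$ congruent to $\beta$ modulo $\nu^n$, and put $f_n=(f+b_n)/\nu^n$. The ray to this end is $([R+Rf_n])_{n\in\NN}$. Let $\sigma$ be the nontrivial automorphism of $L/K$. By the previous proof and Mahler's criterion, there is $c>0$ such that
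$$
|yf_n-x|\;|yf_n^\sigma-x|\geq c\,|f_n-f_n^\sigma|
$$
for all $n$ and all nonzero $(x,y)\in R\times R$. If $x/y$ is a convergent of $f_n$ of large index, then $|yf_n^\sigma-x|=|y|\,|f_n-f_n^\sigma|$. Hence $|y|\,|yf_n-x|\geq c$, and the next partial quotient has absolute value at most $1/c$.
\end{proof}

\subsection{Equidistribution towards singular measures}

We keep the notation of Subsection \ref{ss:bounded}, and allow $D$ to be split. Let $H_\infty=D_\infty^1$, which we identify with $\SL_2(F_\infty)$ by \eqref{eq:Dinf}. The group $\Gamma=\cO[1/\nu']^1$ is a lattice in $H_\infty\times H_\nu$, see \cite{Ha}. Let $m_Z$ be the invariant probability measure on
$$
Z=(H_\infty\times H_\nu)/\Gamma .
$$
Since $\Gamma$ preserves $M[1/\nu]$, the formula
$$
\Phi_r\big((g,h)\Gamma\big)=[\,g\,M(h^{-1}\Lambda_r)]\qquad(0\leq r<2e)
$$
defines a continuous $H_\infty$-equivariant map from $Z$ to $X$. It is invariant under the kernel $W_0$ of reduction modulo $\nu'^2$ in $W$.

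Let $b\in H_\infty$ be the diagonal matrix of the unit $\varepsilon$ of \eqref{eq:unit}. The image of $\varepsilon$ in $H_\nu$ lies in a compact subgroup, so after taking a power we may assume that it is in $W$. The group $A/b^\ZZ$ is compact. Using its Haar probability measure, we define
$$
\theta_r=\int_{A/b^\ZZ}a_*(\Phi_r)_*m_Z\;da .
$$

\begin{theo}\label{th:equid}
For almost every $w\in W$ and every $0\leq r<2e$, the measures $\mu_{y_{2ek+r}(w)}$ converge to the probability measure $\theta_r$ as $k\to\infty$. If $F\neq K$, then $\theta_r$ is singular with respect to $m_X$.
\end{theo}

Theorem \ref{th:singular} follows by taking the descent of Proposition \ref{pr:exist} (1) and $\lambda_j=\lambda_D$. Indeed, the ray from $x_0$ to $\xi(w)$ eventually coincides with $(y_n(w))_{n\in\NN}$, up to a shift of the index.

The proof uses the following decay of matrix coefficients. Let $H$ be $H_\infty$ or $H_\nu$, and let $U$ be a compact open subgroup of $H$. There are $C,\delta>0$ such that, for all $g\in H$ and all real $U$-invariant $\varphi,\psi\in L^2(Z)$,
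\begin{equation}\label{eq:decay}
\Big|\int\varphi(gz)\,\psi(z)\,dm_Z(z)-m_Z(\varphi)\,m_Z(\psi)\Big|\leq C\,\|g\|^{-\delta}\,\|\varphi\|_2\,\|\psi\|_2 .
\end{equation}
This is the estimate of \cite{CHH} for tempered representations. The orthogonal complement of the constants in $L^2(Z)$ is tempered by Drinfeld's theorem \cite{Dr}, combined with the Jacquet--Langlands correspondence \cite{JL} and strong approximation \cite{Pr}.

\begin{proof}[Proof of Theorem \ref{th:equid}]
Put $z_k(w)=(1,s^kw)\Gamma$, so that $y_{2ek+r}(w)=\Phi_r(z_k(w))$ by \eqref{eq:ray}. Since $\varepsilon\in\Gamma$, we have
\begin{equation}\label{eq:shift}
b\,z_k(w)=z_k(w\varepsilon^{-1}).
\end{equation}
Let $n_k$ be the order of $\varepsilon\in W$ modulo $\nu'^{\,2k+2}$. Then $b^{n_k}$ fixes the image of $z_k(w)$ in $W_0\backslash Z$. Let $\sigma_{k,w}$ be the average of the Dirac masses at the images of the points $b^iz_k(w)$ for $0\leq i<n_k$. It is a $b$-invariant probability measure on $W_0\backslash Z$.

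Let $\varphi_0$ be a real, locally constant, compactly supported function on $W_0\backslash Z$. It is invariant under some principal congruence subgroup $U$ of $H_\infty$ of positive level. Put
$$
\varphi=\varphi_0-m_Z(\varphi_0),\qquad
\Psi_\ell=\Big(\frac1\ell\sum_{i=0}^{\ell-1}\varphi\circ b^i\Big)^4 .
$$
The implied constants below do not depend on $k$ or $\ell$.

\medskip\noindent\textbf{Step 1: A fourth moment bound.}
We prove that $m_Z(\Psi_\ell)\ll\ell^{-2}$.

Let $U^\pm$ be the group of $v\in U$ such that $b^{\pm i}vb^{\mp i}\in U$ for all $i\geq0$. These are the two triangular subgroups of $U$, and $U=U^-U^+$. So the averaging projectors satisfy $E_U=E_{U^-}E_{U^+}$.

Let $i_1\leq i_2\leq i_3\leq i_4$. The function $\chi=\varphi\circ b^{i_1-i_2}$ is $U^-$-invariant, and $\psi=\prod_{t=2}^4\varphi\circ b^{i_t-i_2}$ is $U^+$-invariant. Hence
$$
\int\prod_{t=1}^4\varphi\circ b^{i_t}\,dm_Z=\langle E_{U^-}\chi,E_{U^+}\psi\rangle=\langle\chi,E_U\psi\rangle .
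$$
Both $\varphi$ and $E_U\psi$ are $U$-invariant, and $m_Z(\varphi)=0$. By \eqref{eq:decay}, this integral is $O(\rho^{\,i_2-i_1})$ for some fixed $\rho<1$. Exchanging $b$ and $b^{-1}$, we see that it is also $O(\rho^{\,i_4-i_3})$. The sum of $\rho^{\max\{i_2-i_1,\,i_4-i_3\}}$ over all such quadruples in $[0,\ell)$ is $O(\ell^2)$, which proves the bound.

\medskip\noindent\textbf{Step 2: Averaging over the rays.}
Since $\sigma_{k,w}$ is $b$-invariant, Jensen's inequality gives $\sigma_{k,w}(\varphi)^4\leq\sigma_{k,w}(\Psi_\ell)$. By \eqref{eq:shift} and the invariance of the Haar measure of $W$,
\begin{equation}\label{eq:jensen}
\int_W\sigma_{k,w}(\varphi)^4\,dw\leq\int_W\Psi_\ell(z_k(w))\,dw .
\end{equation}

The function $\Psi_\ell$ is invariant under $V=\bigcap_{0\leq i<\ell}b^{-i}Ub^i$. This group has index at most $\kappa^\ell$ in $U$, where $\kappa=[U:U\cap b^{-1}Ub]$. Let $\psi_\ell$ be the indicator function of the compact open orbit $(V\times W)\Gamma$, normalised to have integral $1$. Then $\|\psi_\ell\|_2\ll\kappa^{\ell/2}$, and the right hand side of \eqref{eq:jensen} equals
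$$
\int\Psi_\ell(s^kz)\,\psi_\ell(z)\,dm_Z(z).
$$
The functions $\Psi_\ell$ and $\psi_\ell$ are $W_0$-invariant, and $\Psi_\ell$ is bounded independently of $\ell$. By Step 1 and \eqref{eq:decay} for $H_\nu$, there is $\rho'<1$ with
$$
\int_W\sigma_{k,w}(\varphi)^4\,dw\ll\ell^{-2}+\rho'^{\,k}\kappa^{\ell/2}.
$$
For $\ell=\lceil k^{2/3}\rceil$, this is summable in $k$. So $\sigma_{k,w}(\varphi)\to0$ for almost every $w$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\varphi_0$ run through a countable dense family. For almost every $w$, the measures $\sigma_{k,w}$ then converge to the image of $m_Z$. The limit is a probability measure, so the convergence holds against all bounded continuous functions. The first claim follows, since
$$
\mu_{y_{2ek+r}(w)}=\int_{A/b^\ZZ}a_*(\Phi_r)_*\sigma_{k,w}\;da .
$$

The measure $\theta_r$ is carried by the countable union of the sets $AH_\infty x$, where $x$ is a vertex of the Hecke tree. The first row of an element of $AH_\infty a_0$ is proportional to a vector with entries in $F_\infty$. If $F\neq K$, then $\PP^1(F_\infty)$ is a null subset of $\PP^1(K_\infty)$. So $AH_\infty$ has Haar measure zero, and $\theta_r$ is singular.
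\end{proof}

\subsection{Multiples with bounded partial quotients}

We prove Theorem \ref{th:multiples}. Take $u=Y^2$. By Proposition \ref{pr:exist}, with $\nu=Y$ if $p$ is odd, some field $L$ has an anisotropic descent $(L',D_1)$ to $F=\FF_q(Y^2)$. Fix an $R$-lattice $M\subset L$.

Let $\sigma$ be the nontrivial automorphism of $L/K$, and choose $z\in L'\setminus F$. Put
$$
D_2=(Y+z)\,D_1\,(Y+z)^{-1},\qquad \tau=\frac{Y+z}{Y+z^\sigma}.
$$
Then $(L',D_2)$ is a second anisotropic descent. Since $L=L'\oplus L'Y$ and $z\neq z^\sigma$, we have $\tau\notin L'$. That is, $\tau=\tau_0+\tau_1Y$ with $\tau_0,\tau_1\in L'$ and $\tau_1\neq0$. Let $\cO_1$ and $\cO_2$ be the orders of $D_1$ and $D_2$ defined by $M$.

For a prime $P$ of $R'$, let $O'_P$ be the completion of $R'$. Put $O_P=R\otimes_{R'}O'_P=O'_P\oplus O'_PY$ and $M_P=M\otimes_{R'}O'_P$. For all but finitely many of the primes $P$ that split in $L'$, the following hold:
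\begin{enumerate}
\item[$\bullet$] $\cO_1\otimes O'_P$ is a matrix algebra which contains the idempotents of the completion of $L'$ and spans $\End_{O_P}(M_P)$ over $O_P$;
\item[$\bullet$] $Y+z$, $Y+z^\sigma$ and $\tau_1$ are units above $P$.
\end{enumerate}
Let $S$ be the set of these primes. It has density $1/2$. If $p$ is odd, infinitely many of its elements are inert in $K$, by Chebotarev's theorem.

Let $P\in S$. Matrix units give an $O_P$-basis $(e_1,e_2)$ of $M_P$, made of eigenvectors of $L$, in which $\cO_1\otimes O'_P=\Mat_2(O'_P)$. In this basis, $\cO_2\otimes O'_P$ is the conjugate of $\Mat_2(O'_P)$ by $\diag(\tau_P,1)$, where $\tau_P\in O_P^\times$ is the eigenvalue of $\tau$ on $e_1$. Since $\tau_1$ is a unit above $P$,
\begin{equation}\label{eq:span}
O'_P+\tau_PO'_P=O_P=O'_P+\tau_P^{-1}O'_P .
\end{equation}

From now on, $N$ and $N'$ are products of elements of $S$. Let $M_N\subset M$ be the lattice with completion $O_Pe_1+NO_Pe_2$ at each $P\in S$, and equal to $M$ at the other primes. Let $\Gamma_i(N)$ be the stabiliser of $M_N$ in $\cO_i^1$.

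Fix a basis $(m_1,m_2)$ of $M$. We call $\gamma\in\SL(M)$ \emph{$N$-good} if $\gamma m_1\in M_N$. Since $\gamma m_1$ is primitive, this is equivalent to
\begin{equation}\label{eq:good}
\gamma^{-1}M_N=Rm_1+RNm_2 .
\end{equation}
This property depends only on $\gamma$ modulo $N$. It passes to the divisors of $N$, and is preserved by left multiplication by $\Gamma_1(N)$ and $\Gamma_2(N)$.

\begin{lemm}\label{le:steer}
If $N$ divides $N'$ and $\gamma$ is $N$-good, there are $\delta_1,\dots,\delta_t\in\Gamma_1(N)\cup\Gamma_2(N)$ such that $\delta_t\cdots\delta_1\gamma$ is $N'$-good.
\end{lemm}

\begin{proof}
Let $\mathcal G$ be the closure in $\prod_{P\mid N'}\SL_2(O_P)$ of the group generated by $\Gamma_1(N)$ and $\Gamma_2(N)$. The algebras $D_i$ are split at infinity, so strong approximation \cite{Pr} applies. It shows that the closure of $\Gamma_1(N)$ is the product, over $P\mid N'$, of the groups of matrices in $\SL_2(O'_P)$ with lower left entry in $NO'_P$. The closure of $\Gamma_2(N)$ is the product of their conjugates by $\diag(\tau_P,1)$.

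By \eqref{eq:span}, the group $\mathcal G$ therefore contains, in each factor separately, all upper unipotent matrices over $O_P$, and all lower unipotent matrices with lower left entry in $NO_P$. If $P\nmid N$, these generate $\SL_2(O_P)$. If $P\mid N$, then $\gamma m_1=xe_1+ye_2$ with $x\in O_P^\times$ and $y\in NO_P$, and one of these lower unipotent matrices sends it to $xe_1$.

So some element of $\mathcal G$ sends $\gamma m_1$ into $O_Pe_1$ for every $P\mid N'$. Any product $\delta_t\cdots\delta_1$ congruent to this element modulo $N'$ has the required property.
\end{proof}

By \eqref{eq:Dinf}, the group $D_{i,\infty}^\times$ preserves a diagonal translate of $\PP^1(F_\infty)$ in the boundary of $\TT$. Let $\TT_i$ be the subtree formed by the geodesic lines with both ends in this set. The group is transitive on these lines and translates along each of them, so it acts cocompactly on $\TT_i$.

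Both $\TT_1$ and $\TT_2$ contain the line joining the two coordinate axes. This line is the translation axis of the unit $\varepsilon\in\cO_1^1$ of \eqref{eq:unit}. Fix a vertex $o$ on it.

\begin{lemm}\label{le:low}
There is $C>0$ such that the following holds for every $N$. If $\gamma$ is $N$-good and $\delta\in\cO_1^1\cup\cO_2^1$, then
$$
\heit(Rm_1+RNm_2,\,v)\leq C
$$
for every vertex $v$ of the segment $[\gamma^{-1}o,(\delta\gamma)^{-1}o]$.
\end{lemm}

\begin{proof}
The lattice $M_N$ is obtained from $M$ by applying $\diag(1,N)$ at the primes dividing $N$. This is an idele of $L'$, so it belongs to $D_{i,f}^\times$ for $i=1,2$. Hence $[gM_N]\in\mathcal K(D_i,M)$ for all $g\in D_{i,\infty}^\times$.

By Proposition \ref{pr:compact} and cocompactness, $\heit(M_N,\cdot)$ is bounded on $\TT_1\cup\TT_2$ by a constant $C$ independent of $N$. If $\delta\in\cO_i^1$, the segment $[o,\delta^{-1}o]$ lies in $\TT_i$. Translate it by $\gamma^{-1}$ and use \eqref{eq:good}.
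\end{proof}

\begin{proof}[Proof of Theorem \ref{th:multiples}]
Choose products $N_0=1\mid N_1\mid N_2\mid\cdots$ of elements of $S$ such that every $N$ divides some $N_k$. We construct $N_k$-good elements $\gamma_k$ with $d(o,\gamma_k^{-1}o)\geq k$, starting from $\gamma_0=1$.

Given $\gamma_k$, let $\delta_1,\dots,\delta_t$ be given by Lemma \ref{le:steer} for $(N_k,N_{k+1})$. Let $n\in\ZZ$ be a multiple of the order of $\varepsilon\in\SL(M)$ modulo $N_{k+1}$. Then
$$
\gamma_{k+1}=\delta_t\cdots\delta_1\,\varepsilon^n\,\gamma_k
$$
is $N_{k+1}$-good. Let $c_k$ be the path that joins by geodesic segments the vertices $\gamma^{-1}o$, as $\gamma$ runs through
$$
\gamma_k,\quad\varepsilon^n\gamma_k,\quad\delta_1\varepsilon^n\gamma_k,\quad\dots,\quad\gamma_{k+1}.
$$
All these elements are $N_k$-good. By Lemma \ref{le:low}, for every divisor $N$ of $N_k$,
\begin{equation}\label{eq:path}
\heit(Rm_1+RNm_2,\cdot)\leq C\quad\text{on }c_k .
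\end{equation}

The first segment of $c_k$ follows a fixed line through $\gamma_k^{-1}o$. We choose the sign of $n$ so that this segment moves away from $o$. The total length of the other segments does not depend on $n$, so for $|n|$ large they stay at distance at least $k+1$ from $o$. This completes the induction, and shows that $c_k$ stays at distance at least $k$ from $o$.

The concatenation of the paths $c_k$ thus converges to an end $\eta$ of $\TT$. Since $\TT$ is a tree, $\bigcup_{k'\geq k}c_{k'}$ contains the geodesic ray from $\gamma_k^{-1}o$ to $\eta$. By \eqref{eq:path}, for every $N$ the function $\heit(Rm_1+RNm_2,\cdot)$ is eventually at most $C$ along any ray to $\eta$.

We conclude with Subsection \ref{ss:height}. For $N=1$, it gives $\eta=K_\infty(fm_1+m_2)$ with $f$ irrational. For any $N$, the end $\eta$ is spanned by $(Nf)\,m_1+Nm_2$, so its coordinate in the basis $(m_1,Nm_2)$ is $Nf$. Hence all but finitely many partial quotients of $Nf$ have degree at most $C$.
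\end{proof}

\end{document}
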